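# Optimal false sign rate control for arbitrary normal means

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sign classification for $n$ normal means: the aim is to declare as many signs as possible while controlling the false sign rate. The directional Benjamini–Hochberg procedure is always valid but can be very conservative, and empirical Bayes alternatives are known to be optimal only under a correct model for the means. We construct a procedure that controls the false sign rate for every $n$ and every fixed vector of means. Up to a vanishing loss in level, it makes as many declarations as an oracle that knows the means up to order and signs, whenever that number diverges. No sparsity, moment or signal strength condition is needed, and no equivariant procedure improves on the oracle. When the oracle makes polynomially many declarations, the worst-case loss in level is of order $1/\log\log n$, and this rate is optimal. For some vectors, Benjamini–Hochberg makes a bounded number of declarations and the new procedure makes at least $n^{3/4}$.

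## 1. Introduction

In many large-scale studies no effect is exactly zero, and the useful question is whether an effect is positive or negative. This view was advocated by Tukey [19] and later by Gelman and Tuerlinckx [8]. The corresponding error rate is the false sign rate (FSR), or pure directional false discovery rate: the expected proportion of wrong signs among those declared. The Benjamini–Hochberg (BH) procedure [4] controls it for any fixed vector of normal means [5]. However, BH counts errors as if all means were arbitrarily close to zero.

Empirical Bayes methods try to learn how far from zero the means are. Stephens [17] estimates a unimodal prior and ranks coordinates by their posterior probability of a sign error. Yu and Hoff [22] propose two procedures. One is valid without assumptions but conservative. The other is asymptotically optimal if the means are drawn from a correctly specified parametric family. They set nonparametric deconvolution aside, in part because of its slow convergence.

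This leaves a basic question: *can one procedure be valid for all vectors of means and also asymptotically optimal at each of them?* For additive losses, questions of this kind are the subject of Robbins' compound decision theory [16], where nonparametric empirical Bayes rules attain oracle risks [9, 11, 13]. The FSR is not additive. Weinstein [21] extends the oracle bounds to general permutation invariant problems, lists FSR control among them, and leaves their uniform attainability open.

We answer the question for normal means. Our starting point is an idea of Banerjee, Castillo and Villers [2]. The horseshoe prior has no atom at zero, so they replace the posterior null probability by *twice* the posterior probability of the less likely sign. The resulting $S$–values give asymptotic false discovery rate control for certain sparse signals. What we take from their work is that this doubled probability treats mass near zero and mass at zero alike. It is therefore a continuous functional of the prior, and we show that it can be learned with no model for the prior.

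The contributions of the paper are the following.

1. We introduce an adaptive $S$–value procedure that controls the FSR in finite samples, for all $\theta\in\mathbb R^n$.
2. We identify how many declarations an equivariant procedure can make at a given $\theta$, and prove that the procedure reaches this number uniformly in $\theta$, in dense and sparse regimes alike.
3. We show that the price of not knowing $\theta$ is a loss in level of exact order $1/\log\log n$.

To our knowledge, no earlier procedure is known to be both valid for all $\theta$ and optimal in this sense.

*Outline of the paper.* Section 2 describes the setting and the procedure, and Section 3 states the results. Section 4 gives a comparison with BH and Section 5 a discussion. The first main result is proved in Section 6, and the remaining proofs are in the Appendix.

## 2. Sign classification procedures

### 2.1. Setting and notation

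*Sequence model.* We observe independent $X_i\sim\mathcal N(\theta_i,1)$, $1\le i\le n$, where $n\ge2$ and $\theta\in\mathbb R^n$ is fixed and arbitrary. We write $Y_i=|X_i|$, with order statistics $Y_{(1)}>\dots>Y_{(n)}$, and $M(y)=\#\{i:Y_i\ge y\}$.

*Procedures and errors.* A procedure is a measurable map $d=d(X)\in\{-1,0,1\}^n$, where $d_i=0$ means that no sign is declared. Let
$$R=\#\{i:d_i\ne0\},\qquad V=\#\{i:d_i\neq0,\ \theta_i=0\},\qquad W=\#\{i:d_i\theta_i<0\}.$$
Then $\mathrm{FSR}(\theta,d)=E_\theta[W/(R\vee1)]$ and $\mathrm{FDR}(\theta,d)=E_\theta[V/(R\vee1)]$. We work with
$$\mathcal D(\theta,d)=\mathrm{FDR}(\theta,d)+2\,\mathrm{FSR}(\theta,d).$$
If no $\theta_i$ vanishes, this is twice the FSR. The next lemma shows that the weight given to exact zeros is forced.

**Lemma 1.** *For every procedure $d$, $\ \sup_\theta\mathcal D(\theta,d)=2\sup_\theta\mathrm{FSR}(\theta,d)$.*

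We call $d$ *valid at level* $t\in(0,1)$ if $\sup_\theta\mathcal D(\theta,d)\le t$. By Lemma 1, the valid procedures are exactly those that control the FSR at level $t/2$ for all $\theta$.

*Equivariance.* The problem is invariant under the group $\Gamma$ of signed permutations of the coordinates. A procedure is *equivariant* if $d(\gamma x)=\gamma d(x)$ for all $\gamma\in\Gamma$ and almost all $x$.

*Notation.* We denote by $Z$ a standard normal variable, by $\phi$ its density and by $\bar\Phi$ its survival function. We set $\mathrm{sgn}(0)=0$ and
$$\eta_n=1/\log\log n .$$

### 2.2. Existing approaches

*Directional BH.* This procedure declares $\mathrm{sgn}(X_i)$ for the $k$ largest $Y_i$, where $k$ is the largest integer with $2n\bar\Phi(Y_{(k)})\le tk$. It is valid at level $t$ [5, 22]. Leung and Tran [12] prove finite-sample directional control for two adaptive methods, including the one of Storey, Taylor and Siegmund [18], which estimates the proportion of nulls.

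*Model-based thresholds.* If the $\theta_i$ are drawn from a known law, one can compute the marginal sign error rate of each threshold and choose the smallest acceptable one. This is the oracle of [22]. Their empirical version plugs in a parametric estimate of the law.

### 2.3. The $S$–value of a fixed vector

For a probability measure $G$ on $[0,\infty)$ and $y\ge0$, let
$$Q_G(y)=\int\{\bar\Phi(y-a)+\bar\Phi(y+a)\}\,dG(a),\qquad B_G(y)=\int2\bar\Phi(y+a)\,dG(a),\qquad S_G=\frac{B_G}{Q_G}.$$
Consider the prior $\Pi$ that draws $|\theta_1|$ from $G$ and gives it a fair random sign. Then
$$S_G(y)=2\,\Pi(\theta_1<0\mid X_1\ge y)+\Pi(\theta_1=0\mid X_1\ge y).$$
For the horseshoe prior this is the $S$–value of [2]. That such sign probabilities depend only on the law of the magnitudes is also used in [20].

Let $G_\theta$ be the empirical distribution of $|\theta_1|,\dots,|\theta_n|$, and write $Q_\theta,B_\theta,S_\theta$ for the corresponding functions. Set
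$$e_i=1-\mathrm{sgn}(X_i)\,\mathrm{sgn}(\theta_i)\in\{0,1,2\},\qquad \mathcal E(y)=\sum_{i=1}^ne_i\mathbf 1\{Y_i\ge y\}.$$
The rule that declares $\mathrm{sgn}(X_i)$ when $Y_i\ge y$ has $R=M(y)$ and $V+2W=\mathcal E(y)$. Since $E_\theta[e_i\mathbf 1\{Y_i\ge y\}]=2\bar\Phi(y+|\theta_i|)$,
$$E_\theta M(y)=nQ_\theta(y),\qquad E_\theta\,\mathcal E(y)=nB_\theta(y).$$
The *oracle number of declarations* at level $u$ is
$$N_\theta(u)=\max\{nQ_\theta(y):\ y\ge0,\ S_\theta(y)\le u\},$$
with $\max\emptyset=0$. It is the expected number of declarations made by the oracle of [22] when the law of the magnitudes is $G_\theta$.

### 2.4. The adaptive $S$–value procedure

Define $y_n>0$ by $2n\bar\Phi(y_n)=\log^2n$, and set
$$\varepsilon_n=2\sqrt{\frac{\log n}{n}},\qquad t_n=t-\frac8n,\qquad U(m)=\big(\sqrt{m+1}+\sqrt{2\log n}\big)^2 .$$
The priors compatible with the data form the set
$$\mathcal G_n=\Big\{G:\ \sup_{0\le y\le y_n}|Q_G(y)-M(y)/n|<\varepsilon_n\Big\}.$$
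Let $\hat B(y)=\sup_{G\in\mathcal G_n}B_G(y)$, with $\hat B(y)=2\bar\Phi(y)$ if $\mathcal G_n$ is empty. This is a linear programme in $G$, an instance of the $F$–localisation of Ignatiadis and Wager [10]. The supremum is unchanged if $G$ is restricted to have finitely many rational atoms and rational weights, so it is measurable.

We estimate the number of errors by the nonincreasing function
$$\hat{\mathcal E}(y)=\begin{cases}U(n\hat B(y))&\text{if }y\le y_n,\\[2pt] \hat{\mathcal E}(y_n)\,\bar\Phi(y)/\bar\Phi(y_n)&\text{if }y>y_n.\end{cases}$$
The procedure $\hat d$ declares $\mathrm{sgn}(X_i)$ for the $\hat R$ largest $Y_i$, where
$$\hat R=\max\{k:\ \hat{\mathcal E}(Y_{(k)})\le t_nk\},$$
and $\hat R=0$ if there is no such $k$. It is equivariant, and its only input besides the data is $t$.

### 2.5. Intuition behind the procedure

The ratio $\hat{\mathcal E}(y)/M(y)$ is a conservative estimate of $S_\theta(y)$. It may seem surprising that a band of width about $n^{-1/2}$ can be informative at thresholds exceeded by only a few observations. The reason is that errors above $y$ come from means of size about $1/y$, and these means already shape the density on $[0,y/4]$, where data are plentiful.

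The two parts of $\hat{\mathcal E}$ play different roles. Below $y_n$, the number of errors concentrates around its mean. Above $y_n$ it does not, and the procedure becomes a BH procedure whose number of nulls is estimated from censored data, as in [18]. Some care is needed here, because the numbers $B_\theta(Y_i)$ are valid $p$–values only on average over $i$, and BH can exceed its level with such inputs [3].

## 3. Main results

### 3.1. The oracle benchmark

Let $\bar P_\theta$ be the law of $(\vartheta,X)$, where $\vartheta$ is uniform on the orbit $\Gamma\theta$ and $X\mid\vartheta\sim\mathcal N(\vartheta,I_n)$. Let $\bar{\mathcal D}(\theta,d)$ be the average of $\mathcal D(\cdot,d)$ over this orbit. For equivariant $d$, we have $\bar{\mathcal D}(\theta,d)=\mathcal D(\theta,d)$, and $R$ has the same law under $\bar P_\theta$ and $P_\theta$.

**Proposition 1.** *For every procedure $d$, every $\theta\in\mathbb R^n$ and every $y\ge0$ such that $r=nQ_\theta(y)\ge1$,*
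$$\bar{\mathcal D}(\theta,d)\ \ge\ S_\theta(y)\,\bar P_\theta(R\ge r)-\frac7{\sqrt r}.$$

If $u>t$ and $1\le N_\theta(u)<n$, the threshold defining $N_\theta(u)$ satisfies $S_\theta(y)=u$. An equivariant procedure with $\mathcal D(\theta,d)\le t$ therefore makes $N_\theta(u)$ declarations with probability at most $\{t+7N_\theta(u)^{-1/2}\}/u$. This holds even if it was designed for this particular $\theta$.

*Remark (measuring power).* We compare procedures by the number of declarations they make with high probability. The expected number is not suitable under a constraint on $\mathcal D$. Declaring all signs with probability $t$, and none otherwise, is valid and gives $E_\theta R=tn$ for every $\theta$. See [14] for the role of such randomisation in optimal FDR control.

### 3.2. The procedure is valid and reaches the benchmark

**Theorem 1.** *Let $t\in(0,1)$.*

*(i) For every $n\ge2$ and every $\theta\in\mathbb R^n$,*
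$$\mathrm{FDR}(\theta,\hat d)+2\,\mathrm{FSR}(\theta,\hat d)\le t .$$

*(ii) There are absolute constants $C,n_0$ such that, for all $n\ge n_0$, $\theta\in\mathbb R^n$ and $\delta\in[C\eta_n,t)$ with $N_\theta(t-\delta)\ge1$,*
$$P_\theta\big(\hat R<N_\theta(t-\delta)\big)\le\frac2n+\exp\Big\{-\frac{\delta^2N_\theta(t-\delta)}{40}\Big\}.$$

Combined with Proposition 1, this answers the question of the Introduction.

**Corollary 1.** *Fix $0<\delta<t<1$ and let $\theta^{(n)}\in\mathbb R^n$ be any sequence. Let $d^{(n)}$ be equivariant procedures, which may depend on $\theta^{(n)}$, with $\mathcal D(\theta^{(n)},d^{(n)})\le t-\delta$. If $r_n\to\infty$ and $d^{(n)}$ makes at least $r_n$ declarations with probability tending to one, then so does $\hat d$.*

*Remark (sparse signals).* The sequence $r_n$ may diverge arbitrarily slowly. Moreover, $\hat B\le2\bar\Phi$, and $2n\bar\Phi(y)\ge\log^2n$ for $y\le y_n$. Hence $\hat{\mathcal E}(y)\le\{1+O((\log n)^{-1/2})\}\,2n\bar\Phi(y)$ for all $y$. So $\hat d$ always makes all the declarations of BH at a level $t-O((\log n)^{-1/2})$.

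*Remark (the role of sign changes).* If only permutations are considered, the oracle cannot be attained. Take $\theta=(a,\dots,a)$ with $0<a=o(n^{-1/2})$. The constant rule $d\equiv+1$ is permutation equivariant and makes $n$ declarations without error. Any valid procedure has $P_0(R\ge1)=\mathcal D(0,d)\le t$, and so $P_\theta(R\ge1)\le t+o(1)$.

*Proof ingredients.* The main step is a stability estimate for $B_G$, uniform over all priors and all thresholds up to $y_n$. The ratio of the marginal density to $\phi$ extends to an entire function. Its values on the real axis are known from the data, while $B_G$ is a Poisson integral of its values on the imaginary axis. A maximum principle connects the two. Complex-analytic bounds of this kind are used for other mixture functionals in [15].

### 3.3. The price of adaptation

When $N_\theta(t-C\eta_n)\ge n^{1/3}$, Theorem 1(ii) applies with $\delta=C\eta_n$ and gives a failure probability of at most $3/n$ for large $n$. The order of $\delta$ cannot be improved.

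**Theorem 2.** *For every $t\in(0,1)$ there is $c>0$ such that the following hold for all large $n$.*

*(i) For every procedure valid at level $t$, equivariant or not, there is $\theta\in\mathbb R^n$ with*
$$N_\theta(t-c\eta_n)\ge n^{1/3}\qquad\text{and}\qquad P_\theta\big(R<N_\theta(t-c\eta_n)\big)\ge c\eta_n .$$

*(ii) For every estimator $\hat S$, $\ \sup_\theta P_\theta\big(|\hat S-S_\theta(\sqrt{\log n})|\ge c\eta_n\big)\ge1/3$.*

The proof uses two indistinguishable priors, as is usual for nonsmooth functionals [7]. Here both priors live at scale $1/\sqrt{\log n}$ and must have exponential tails at that scale. This constraint produces the iterated logarithm.

## 4. A comparison with Benjamini–Hochberg

The gain over BH can be polynomial in $n$, even when the observations look almost like pure noise.

**Proposition 2.** *For every $t\in(0,1)$ there are $v>0$ and $t'>t$ with the following property. If $|\theta_i|=v/\sqrt{2\log n}$ for all $i$, then BH at level $t'$ makes $O_P(1)$ declarations, while $P_\theta(\hat R\ge n^{3/4})\to1$.*

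For these vectors, the estimate of the null proportion in [18], with a fixed tuning parameter, tends to one in probability. The corresponding adaptive procedure at level $t$ is then contained in BH at level $t'$ with probability tending to one. It also makes only $O_P(1)$ declarations.

## 5. Discussion

For normal means, finite-sample FSR control and asymptotic optimality at every vector can be obtained together. The factor two of [2] is central to this. By Lemma 1 it describes the valid procedures, and it makes the error rate of a threshold a stable functional of $G_\theta$.

Three limits of the results should be noted. First, optimality is relative to equivariant procedures, or to arbitrary procedures on average over signed permutations. Asymmetric thresholds can do better at particular vectors. Second, we make no optimality claim when the oracle number of declarations stays bounded. Third, the power statement is asymptotic. Its constants are not optimised and we report no numerical study. It would be useful to find tighter bands for moderate $n$, and to treat unknown variances and dependent noise.

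## 6. Proof of the first main result

### 6.1. Expressions for $Q_G$ and $B_G$

We use the standard bounds $2\bar\Phi(y)\le e^{-y^2/2}$ and $E[Z\mid Z>y]=\phi(y)/\bar\Phi(y)\le y+\min(1,1/y)$ for $y\ge0$. Define the even entire function
$$L_G(z)=\int\cosh(az)\,e^{-a^2/2}\,dG(a),\qquad z\in\mathbb C .$$
Since $\phi(z\mp a)=\phi(z)e^{\pm az-a^2/2}$, we have $Q_G'=-2\phi L_G$, and
$$T_G(y):=\frac{Q_G(y)}{2\bar\Phi(y)}=E[L_G(Z)\mid Z>y],\qquad 
\beta_G(y):=\frac{B_G(y)}{2\bar\Phi(y)}=\int e^{-a^2/2}E[e^{-aZ}\mid Z>y]\,dG(a).\tag{1}$$

**Lemma 2.** *Let $G$ be a probability measure on $[0,\infty)$.*

*(a) On $[0,\infty)$, $T_G$ is nondecreasing and $T_G\ge\max(1,L_G)$. The function $\beta_G$ is nonincreasing and $\beta_G\le1$.*

*(b) Suppose $S_G(y)\le u$ and $\gamma>0$. Let $y'\le y$ satisfy $Q_G(y')=\min\{1,(1+\gamma)Q_G(y)\}$. Then $B_G(y')\le(u+\gamma)Q_G(y)$, and in particular $S_G(y')\le u+\gamma$.*

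*(c) If $0<y'\le y$, then $\beta_G(y')-\beta_G(y)\le(y+y^{-1}-y')/y'$.*

*Proof.* The function $L_G$ is nondecreasing on $[0,\infty)$, the law of $Z$ given $Z>y$ increases stochastically with $y$, and $T_G(0)=1$. This gives (a).

For $z,a\ge0$ we have $2\phi(z+a)\le\phi(z-a)+\phi(z+a)$. So $B_G(y')-B_G(y)\le Q_G(y')-Q_G(y)\le\gamma Q_G(y)$, which gives (b).

For (c), Jensen's inequality gives
$$E[e^{-aZ}\mid Z>y']-E[e^{-aZ}\mid Z>y]\le e^{-ay'}-e^{-a(y+1/y)}\le ae^{-ay'}(y+y^{-1}-y'),$$
and $ae^{-ay'}\le1/y'$. ∎

### 6.2. Outline of the proof of Theorem 1

The proof has three steps:

1. bounding the errors when the procedure stops below $y_n$;
2. bounding them when it stops above $y_n$, which completes part (i);
3. showing that it accepts a threshold close to the oracle one, which gives part (ii).

The lemmas used are stated in Section 6.4 and proved in Appendix A.1. Set
$$\rho_i=\frac{2\bar\Phi(y_n+|\theta_i|)}{P_\theta(Y_i\ge y_n)}\in[0,1],\qquad A=\sum_{i=1}^n\rho_i\mathbf 1\{Y_i\ge y_n\},$$
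and define the events
$$\Omega_0=\{G_\theta\in\mathcal G_n\},\quad \Omega_1=\{A\le U(nB_\theta(y_n))\},\quad \Omega_2=\{\mathcal E(y)\le U(nB_\theta(y))\text{ for all }y\ge0\}.$$
On $\Omega_0$ we have $\hat B\ge B_\theta$.

### 6.3. Proof of Theorem 1

If $t_n\le0$, nothing is declared and (i) holds. Assume $t_n>0$, and let $\mathcal L=(V+2W)/(\hat R\vee1)\le2$ be the loss of $\hat d$.

Let $\mathcal C$ be the $\sigma$–field generated by the $Y_i\wedge y_n$, and let $I=\{i:Y_i\ge y_n\}$. The set $I$, the function $\hat{\mathcal E}$ and the events $\Omega_0,\Omega_1$ are $\mathcal C$–measurable. So is
$$F=\{\hat R>|I|\}=\{\hat{\mathcal E}(Y_{(k)})\le t_nk\text{ for some }k>|I|\}.$$

*Step 1 (stopping below $y_n$).* On $F$ we have $Y_{(\hat R)}<y_n$. Hence, on $F\cap\Omega_0\cap\Omega_2$,
$$\mathcal L=\frac{\mathcal E(Y_{(\hat R)})}{\hat R}\le\frac{\hat{\mathcal E}(Y_{(\hat R)})}{\hat R}\le t_n .$$

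*Step 2 (stopping above $y_n$).* For $i\in I$ let $P_i=\bar\Phi(Y_i)/\bar\Phi(y_n)$, and let $\alpha=t_n/\hat{\mathcal E}(y_n)$. On $F^c$, the procedure is the step-up procedure applied to $(P_i)_{i\in I}$ with critical values $\alpha k$.

Let $k_i\ge1$ be the number of selections of this step-up procedure when $P_i$ is replaced by $0$. As for any step-up procedure, $i$ is selected if and only if $P_i\le\alpha k_i$, and then $\hat R=k_i$.

Given $\mathcal C$, the variables $(X_i)_{i\in I}$ are independent, and $X_i$ has its law conditioned on $Y_i\ge y_n$. For $u\in(0,1]$, let $z\ge y_n$ solve $\bar\Phi(z)=u\bar\Phi(y_n)$. By Lemma 2(a) for a point mass, $\bar\Phi(z+a)/\bar\Phi(z)$ is nonincreasing in $z$. Therefore
$$E_\theta[e_i\mathbf 1\{P_i\le u\}\mid\mathcal C]=\frac{2\bar\Phi(z+|\theta_i|)}{P_\theta(Y_i\ge y_n)}\le u\rho_i .$$
The bound also holds for $u>1$, since the left side then equals $\rho_i$. Given $\mathcal C$, the number $k_i$ is independent of $X_i$. So, on $F^c$,
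$$E_\theta[\mathcal L\mid\mathcal C]=\sum_{i\in I}E_\theta\Big[\frac{e_i\mathbf 1\{P_i\le\alpha k_i\}}{k_i}\ \Big|\ \mathcal C\Big]\le\alpha\sum_{i\in I}\rho_i=\frac{t_nA}{\hat{\mathcal E}(y_n)} .$$
This is at most $t_n$ on $\Omega_0\cap\Omega_1$. With Step 1 and Lemma 3 we obtain
$$\mathcal D(\theta,\hat d)\le t_nP_\theta(F)+t_nP_\theta(F^c)+2\sum_{j=0}^2P_\theta(\Omega_j^c)\le t_n+\frac8n=t .$$

*Step 3 (power).* Let $N=N_\theta(t-\delta)\ge1$. Apply Lemma 2(b) with $\gamma=\delta/4$ to the threshold defining $N$. It gives $y'\ge0$ with
$$nQ_\theta(y')=\min\{n,(1+\delta/4)N\},\qquad nB_\theta(y')\le(t-3\delta/4)N .$$
Take $C=40$, and $n_0$ so large that Lemma 5 applies and $8/n\le\eta_n$. Then, on $\Omega_0$,
$$\hat{\mathcal E}(y')\le\big(t-\tfrac34\delta+\tfrac54\cdot23\,\eta_n\big)N\le t_nN .$$

Suppose also that $k:=M(y')\ge N$. Then $Y_{(k)}\ge y'$, so $\hat{\mathcal E}(Y_{(k)})\le t_nN\le t_nk$. Hence $\hat R\ge k\ge N$.

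It remains to bound $P_\theta(M(y')<N)$. If $nQ_\theta(y')=n$, then $y'=0$ and $M(y')=n\ge N$. Otherwise $M(y')$ is a sum of independent Bernoulli variables with mean $(1+\delta/4)N\le5N/4$, and Chernoff's bound gives
$$P_\theta(M(y')<N)\le\exp\Big\{-\frac{(\delta N/4)^2}{5N/2}\Big\}=e^{-\delta^2N/40}.$$
Adding $P_\theta(\Omega_0^c)\le2/n$ proves (ii). ∎

### 6.4. Main technical lemmas

**Lemma 3.** *For all $n\ge2$ and $\theta$, we have $P_\theta(\Omega_0^c)\le2/n$, $P_\theta(\Omega_1^c)\le1/n$ and $P_\theta(\Omega_2^c)\le1/n$.*

In the next two lemmas, $n$ is larger than an absolute constant.

**Lemma 4 (stability).** *Let $G,H$ be probability measures on $[0,\infty)$ with $|Q_G-Q_H|\le2\varepsilon_n$ on $[0,y_n]$. Then, for all $y\in[0,y_n]$,*
$$|B_G(y)-B_H(y)|\le21\,\eta_n\,Q_G(y).$$

**Lemma 5.** *On $\Omega_0$, every $y\ge0$ with $nQ_\theta(y)\ge1$ satisfies $\hat{\mathcal E}(y)\le nB_\theta(y)+23\,\eta_n\,nQ_\theta(y)$.*

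## Appendix A. Remaining proofs

Throughout, $\eta=\eta_n$.

### A.1. Proofs of the technical lemmas

*Proof of Lemma 3.* The function $Q_\theta$ decreases continuously from $1$ to $0$. Consider the $n-1$ points where it equals $k/n$, $1\le k<n$. By Hoeffding's inequality, with probability at least $1-2/n$ we have $|M/n-Q_\theta|<\sqrt{(\log n)/n}$ at all of them. By monotonicity, we then have
$$\sup_y|M(y)/n-Q_\theta(y)|<\sqrt{(\log n)/n}+1/n\le\varepsilon_n .$$
This proves the first bound.

Let $\xi_i\in[0,2]$ be independent, with $\sum E\xi_i=m$. Then $\sum E\xi_i^2\le2m$, and Bernstein's inequality [6] gives, for $x>0$,
$$P\Big(\sum\xi_i>(\sqrt m+\sqrt x)^2\Big)\le P\Big(\sum\xi_i>m+2\sqrt{mx}+2x/3\Big)\le e^{-x}.$$
We use this with $x=2\log n$. Since $E_\theta A=nB_\theta(y_n)$, the second bound follows.

For the third, $m(y)=nB_\theta(y)$ decreases continuously from $m(0)\le n$ to $0$. Take the grid formed by $0$ and the points where $m$ is a positive integer. It has at most $n$ points. With probability at least $1-1/n$, we have $\mathcal E(y')\le(\sqrt{m(y')}+\sqrt x)^2$ at every grid point $y'$. Every $y\ge0$ has a grid point $y'\le y$ with $m(y')\le m(y)+1$, and $\mathcal E(y)\le\mathcal E(y')$. ∎

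*Proof of Lemma 4.* Both $B_G(y)$ and $B_H(y)$ lie in $[0,2\bar\Phi(y)]$, so the claim is immediate if $T_G(y)>1/\eta$. Assume $T_G(y)\le1/\eta$, and set
$$r=\max(1,y/4),\qquad \Lambda=L_G-L_H .$$
Since $y_n\le\sqrt{2\log n}$ and $y_n\to\infty$, for large $n$ we have $e^{r^2/2}\le n^{1/16}$ and $r+1\le y_n$.

*A bound in a strip.* If $|\mathrm{Re}\,z|\le r$, then $|\Lambda(z)|\le L_G(r)+L_H(r)$. If $r=1$, each term is at most $e^{1/2}$. If $r=y/4$, Lemma 2(a) gives $L_G(r)\le T_G(r)\le1/\eta$ and
$$L_H(r)\le T_H(r)\le T_G(r)+\varepsilon_n/\bar\Phi(r)\le1/\eta+1 .$$
In both cases $|\Lambda|\le3/\eta$ on the strip.

*A bound on the real segment.* Let $D=Q_G-Q_H$. Then $D'=-2\phi\Lambda$ and $|D''|\le4\sup|\phi'|\le1$. Taylor's formula with step $h=\sqrt{\varepsilon_n}\le1$ gives
$$|D'(z)|\le4\varepsilon_n/h+h/2\le5\sqrt{\varepsilon_n},\qquad z\in[0,r].$$
As $\Lambda$ is even, for large $n$,
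$$\sup_{[-r,r]}|\Lambda|\le\frac{5\sqrt{\varepsilon_n}}{2\phi(r)}\le n^{-1/6}.$$

*A bound on the imaginary axis.* On the half-strip $\{|\mathrm{Re}\,z|\le r,\ \mathrm{Im}\,z\ge0\}$, consider
$$\Psi(z)=\Lambda(z)\exp\Big\{\frac{\log n}{6}\,e^{i\pi z/(2r)}\Big\}.$$
This function is holomorphic and bounded. On the vertical sides $e^{i\pi z/(2r)}$ is purely imaginary, so $|\Psi|\le3/\eta$. On the base, $|\Psi|\le n^{-1/6}n^{1/6}=1$. By the Phragmén–Lindelöf principle, $|\Psi|\le3/\eta$ on the whole half-strip.

Let $\omega_0=r/(\pi\eta)$. For $0\le\omega\le\omega_0$ we have $e^{-\pi\omega/(2r)}\ge(\log n)^{-1/2}$. Hence, for large $n$,
$$|\Lambda(i\omega)|\le\frac3\eta\,e^{-\sqrt{\log n}/6}\le\eta .$$
For every real $\omega$ we also have $|\Lambda(i\omega)|\le2$.

*The Poisson integral.* For $z>0$ and $a\ge0$,
$$e^{-az}=\frac2\pi\int_0^\infty\frac{z\cos(a\omega)}{z^2+\omega^2}\,d\omega .$$
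Inserting this in (1) gives
$$\beta_G(y)-\beta_H(y)=E\Big[\frac2\pi\int_0^\infty\frac{Z\,\Lambda(i\omega)}{Z^2+\omega^2}\,d\omega\ \Big|\ Z>y\Big].$$
The range $\omega\le\omega_0$ contributes at most $\eta$ in absolute value. The range $\omega>\omega_0$ contributes at most
$$\frac{4}{\pi\omega_0}E[Z\mid Z>y]\le\frac{4\eta(y+1)}r\le20\eta .$$
We conclude by multiplying by $2\bar\Phi(y)\le Q_G(y)$. ∎

*Proof of Lemma 5.* First let $y\le y_n$. On $\Omega_0$, Lemma 4 applies to $G=G_\theta$ and any $H\in\mathcal G_n$. So $\hat B(y)\le B_\theta(y)+21\eta Q_\theta(y)$.

Let $m_0=2n\bar\Phi(y)\ge\log^2n$. We have $n\hat B(y)\le m_0$, and $U(m)-m$ is increasing in $m$. Thus, for large $n$,
$$U(n\hat B(y))-n\hat B(y)\le U(m_0)-m_0=O\big(m_0/\sqrt{\log n}\big)\le\eta\,nQ_\theta(y).$$
This proves the claim for $y\le y_n$, with constant $22$.

Now let $y>y_n$, and write $\beta,T$ for the functions (1) of $G_\theta$. By the first case and Lemma 2(a),
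$$\frac{\hat{\mathcal E}(y)}{2n\bar\Phi(y)}=\frac{\hat{\mathcal E}(y_n)}{2n\bar\Phi(y_n)}\le\beta(y_n)+22\eta\,T(y).$$
It suffices to show that $\beta(y_n)\le\beta(y)+\eta T(y)$. This is clear if $T(y)\ge1/\eta$.

Otherwise $nQ_\theta(y)\ge1$ forces $2n\bar\Phi(y)\ge\eta$, so $y^2\le2\log(n/\eta)$. Since $y_n^2=2\log n-O(\log\log n)$, Lemma 2(c) gives
$$\beta(y_n)-\beta(y)=O(\log\log n/\log n)\le\eta\le\eta T(y).\qquad∎$$

### A.2. Proofs for the oracle benchmark

*Proof of Proposition 1.* We first show that it is best to declare $\mathrm{sgn}(X_i)$ for the largest $Y_i$. The argument is the classical one for impartial decision rules [1].

Work under $\bar P_\theta$ and put $u_i=\mathrm{sgn}(X_i)\vartheta_i$, so that $e_i=1-\mathrm{sgn}(u_i)$. Given $X$, the vector $u$ has a law on $\Gamma\theta$ with weights proportional to $w(u)=\exp(\sum_iY_iu_i)$. Let $\bar e_i$ be the conditional mean of $e_i$ given $X$.

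Pairing each $u$ with the vector obtained by changing the sign of $u_i$ shows that $\bar e_i\le1$. Declaring $\mathrm{sgn}(X_i)$ adds $\bar e_i$ to the conditional mean of $V+2W$. Declaring the opposite sign adds $2-\bar e_i\ge\bar e_i$.

Next let $Y_i>Y_j$, and let $u'$ be $u$ with coordinates $i$ and $j$ exchanged. Since $w(u)/w(u')=\exp\{(Y_i-Y_j)(u_i-u_j)\}$,
$$\{\mathrm{sgn}(u_j)-\mathrm{sgn}(u_i)\}\{w(u)-w(u')\}\le0 .$$
Summing over $u$ gives $\bar e_i\le\bar e_j$.

Let $k=\lceil r\rceil\le n$, and let $H_k$ be the sum of the $e_i$ over the $k$ largest $Y_i$. On $\{R\ge r\}=\{R\ge k\}$, the conditional mean of $(V+2W)/R$ is at least the average of the $k$ smallest $\bar e_i$. That average is the conditional mean of $H_k/k$. Writing $S=S_\theta(y)\le1$, we obtain
$$\bar{\mathcal D}(\theta,d)\ge\bar E_\theta\big[\mathbf 1\{R\ge r\}H_k/k\big]\ge S\,\bar P_\theta(R\ge r)-\bar E_\theta|H_k/k-S| .$$

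Finally, $|H_k-\mathcal E(y)|\le2|k-M(y)|$. At every point of the orbit, $M(y)$ has mean $r$ and variance at most $r$, while $\mathcal E(y)$ has mean $rS$ and variance at most $2r$. Therefore
$$\bar E_\theta|H_k-kS|\le2(1+\sqrt r)+\sqrt{2r}+1\le7\sqrt r ,$$
and we divide by $k\ge r$. ∎

*Proof of Corollary 1.* Write $\theta=\theta^{(n)}$. For large $n$ we have $1\le r_n\le n$, so there is $y$ with $nQ_\theta(y)=r_n$. Proposition 1 gives $S_\theta(y)\le t-\delta+o(1)$. Hence $N_\theta(t-\delta/2)\ge r_n$ for large $n$, and Theorem 1(ii) with $\delta/2$ gives the result. ∎

### A.3. Proof of the second main result

Let $y=\sqrt{\log n}$ and $K=16/\eta$. All inequalities below are for large $n$.

*Step 1 (a signed measure without low frequencies).* Let $g$ be the probability density proportional to $\exp\{-\cosh(\xi/4)\}$, and let $\psi(v)=\int e^{i\xi v}g(\xi)\,d\xi$. This function is real and even. Moving the contour to $\mathrm{Im}\,\xi=2\,\mathrm{sgn}(v)$, which is allowed because $\cos(1/2)>0$, shows that $e^{2|v|}|\psi(v)|$ is bounded. Since $\cosh(K/8)\ge(\log^2n)/2$, we also have
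$$\int_{|\xi|>K/2}g(\xi)\,d\xi\le n^{-8}.$$

Let $F_K$ be the Fejér density, with Fourier transform $(1-|\xi|/K)_+$, and let $J=2F_{2K}-F_K$. Then $\|J\|_1\le3$. The Fourier transform $\chi$ of $J$ takes values in $[0,1]$, equals $1$ on $[-K,K]$ and vanishes outside $[-2K,2K]$.

The product $J\psi$ has Fourier transform $h=\chi*g$, with values in $[0,1]$. We have $h\ge1-n^{-8}$ on $\{|\xi|\le K/2\}$ and $h\le n^{-8}$ on $\{|\xi|\ge3K\}$. Define
$$\nu(dv)=h(0)\,\delta_0(dv)-J(v)\psi(v)\,dv .$$
This is an even signed measure of total mass zero, with $\int e^{2|v|}d|\nu|\le C_1$ for an absolute constant $C_1$. Its Fourier transform $\hat\nu=h(0)-h$ satisfies $-n^{-8}\le\hat\nu\le1$, and
$$|\hat\nu(\xi)|\le n^{-8}\ \text{ if }|\xi|\le K/2,\qquad \hat\nu(\xi)\ge1-2n^{-8}\ \text{ if }|\xi|\ge3K .$$
Consequently
$$\int e^{-|v|}\,d\nu(v)=\frac1\pi\int\frac{\hat\nu(\xi)}{1+\xi^2}\,d\xi\ge(1-2n^{-8})\frac2\pi\arctan\frac1{3K}-n^{-8}\ge\frac1{5K}.\tag{2}$$

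*Step 2 (two indistinguishable priors).* Let $\nu=\nu_0-\nu_1$ be the Jordan decomposition. Both parts are even and have the same mass $m\le C_1$. Fix $\kappa>0$ with $\kappa C_1\le\min\{t/2,(1-t)/4\}$. For $b\in[0,\log(4/t)]$ and $j=0,1$, let $\Pi_j$ be the law of $v/y$ when
$$v\sim\kappa\nu_j+(1-\kappa m)(\delta_b+\delta_{-b})/2 .$$

Let $f_j=\phi*\Pi_j$. The Fourier transform of $f_0-f_1$ is $\kappa e^{-\omega^2/2}\hat\nu(\omega/y)$. Splitting the inversion integral at $|\omega|=4y$ gives $\|f_0-f_1\|_\infty\le2n^{-8}$. Moreover,
$$\int_{|x|>8y}|f_0-f_1|\le|\nu|(|v|>4y^2)+2C_1\bar\Phi(4y)\le2C_1n^{-8}.$$
Hence $\|f_0-f_1\|_1\le n^{-7}$. Let $\mathbb P_j$ be the law of $X$ when $\theta\sim\Pi_j^{\otimes n}$. Then $\mathbb P_0$ and $\mathbb P_1$ are within $n^{-6}$ in total variation.

*Step 3 (their $S$–values differ).* Write $Q_j,B_j,S_j,T_j,\beta_j$ for the values at $y$ associated with the law of $|\theta_1|$ under $\Pi_j$. Consider first a point mass at $a=|v|/y$. By (1) and Jensen's inequality,
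$$e^{-|v|}-y^{-2}\le e^{-|v|}\Big(1-\frac{v^2/2+|v|}{y^2}\Big)\le\beta_{\delta_a}(y)\le e^{-|v|}.$$
By concavity of $\log\bar\Phi$,
$$T_{\delta_a}(y)\le\bar\Phi(y-a)/\bar\Phi(y)\le e^{a(y+1/y)}\le e^{2|v|}.$$
With (2), these bounds give
$$\beta_0-\beta_1\ge\kappa\Big(\frac1{5K}-\frac{C_1}{y^2}\Big)\ge\frac\kappa{6K},\qquad 1\le T_j\le C_2:=1+16/t^2 .$$
Since $2\bar\Phi(y)\ge n^{-0.55}$, we also have $|T_0-T_1|\le n^{-6}$. It follows that $S_0-S_1\ge8c\eta$, for a constant $c=c(t)>0$ that does not depend on $b$.

At $b=0$ we have $S_j\ge(1-\kappa C_1)/(1+\kappa C_1)>t$. At $b=\log(4/t)$ we have $S_j\le\kappa C_1+t/4<t$. By continuity we can choose $b$ so that $S_0+S_1=2t$. Then
$$S_0\ge t+4c\eta,\qquad S_1\le t-4c\eta .$$

*Step 4 (fixed vectors).* Let $\Theta_j$ be the set of $\theta$ for which $|Q_\theta(y)-Q_j|$ and $|B_\theta(y)-B_j|$ are both at most $n^{-0.1}Q_j$. Under $\Pi_j^{\otimes n}$, both $Q_\theta(y)$ and $B_\theta(y)$ have variance at most $Q_j/n$, and $nQ_j\ge n^{0.45}$. By Chebyshev's inequality, $\Pi_j^{\otimes n}(\Theta_j^c)\le2n^{-1/4}$. Also,
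$$S_\theta(y)\ge t+3c\eta\ \text{ on }\Theta_0,\qquad S_\theta(y)\le t-3c\eta\ \text{ on }\Theta_1 .$$

If (ii) failed, comparing $\hat S$ with $t$ would give a test between $\mathbb P_0$ and $\mathbb P_1$ with both errors at most $1/3+o(1)$. This contradicts Step 2.

For (i), let $r=(1+c\eta/2)\,nQ_0$, so that $n^{1/3}\le r=o(n)$. For $\theta\in\Theta_1$, Lemma 2(b) with $\gamma=2c\eta$ gives $N_\theta(t-c\eta)\ge r$. Suppose that (i) fails for some valid procedure $d$. Then $P_\theta(R<r)<c\eta$ on $\Theta_1$, and Step 2 gives
$$\mathbb P_0(R<r)\le c\eta+3n^{-1/4}.$$

For $\theta\in\Theta_0$ we have $n^{0.4}\le nQ_\theta(y)\le r$. Proposition 1 then yields
$$t\ge\bar{\mathcal D}(\theta,d)\ge(t+3c\eta)\,\bar P_\theta(R\ge r)-7n^{-0.2}.$$
The set $\Theta_0$ and the measure $\Pi_0^{\otimes n}$ are invariant under $\Gamma$. Integrating over $\Theta_0$ and using $t+3c\eta\le1$, we get
$$t\ge(t+3c\eta)(1-c\eta-5n^{-1/4})-7n^{-0.2}\ge t+2c\eta-o(\eta).$$
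This is a contradiction. ∎

### A.4. Proofs of Lemma 1 and Proposition 2

*Proof of Lemma 1.* Since $\mathcal D\ge2\,\mathrm{FSR}$, only one inequality needs proof. Given $\theta$ and $a>0$, form $\theta^a$ by replacing each zero coordinate with $\pm a$, using independent fair signs. For a fixed vector of declarations, the average of $2W$ at $\theta^a$ equals $V+2W$ at $\theta$. As $a\to0$, $P_{\theta^a}\to P_\theta$ in total variation. The loss is bounded, so the average of $2\,\mathrm{FSR}(\theta^a,d)$ converges to $\mathcal D(\theta,d)$. ∎

*Proof of Proposition 2.* We have $\cosh\{\log(2/t-1)\}<1/t$. So we can choose $v>\log(2/t-1)$ and $t'\in(t,1)$ with $t'\cosh v<1$.

Let $a=v/\sqrt{2\log n}$. Given $Z>y$, the variable $Z-y$ is stochastically smaller than $|Z|$. By (1), uniformly in $y\ge0$,
$$T_{\delta_a}(y)=(1+o(1))\cosh(ay),\qquad \beta_{\delta_a}(y)\le e^{-ay}.$$

Choose $\lambda<1$ with $\lambda v>\log(2/t-1)$, and let $y=\lambda\sqrt{2\log n}/2$. Then, for some fixed $\delta\in(0,t)$ and large $n$,
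$$S_\theta(y)\le\frac{2+o(1)}{1+e^{\lambda v}}\le t-\delta,\qquad nQ_\theta(y)\ge2n\bar\Phi(y)=n^{1-\lambda^2/4+o(1)}\ge n^{3/4}.$$
Theorem 1(ii) gives the claim for $\hat R$.

For BH, define $z_k$ by $2n\bar\Phi(z_k)=t'k$. Then $z_k\le z_1=(1+o(1))\sqrt{2\log n}$. Hence $M(z_k)$ is binomial with mean $t'k\,T_{\delta_a}(z_k)\le\mu k$, for a fixed $\mu<1$ and large $n$. By Chernoff's bound, the probability that BH makes at least $j$ declarations is at most
$$\sum_{k\ge j}P_\theta(M(z_k)\ge k)\le\sum_{k\ge j}(\mu e^{1-\mu})^k .$$
This tends to zero as $j\to\infty$, uniformly in large $n$. ∎

## References

1. Bahadur, R. R. and Goodman, L. A. (1952). Impartial decision rules and sufficient statistics. *Ann. Math. Statist.* **23**.
2. Banerjee, S., Castillo, I. and Villers, F. (2026). Multiple testing with the horseshoe. arXiv:2606.30375.
3. Barber, R. F. and Samworth, R. J. (2025). False discovery rate control with compound p-values. Preprint.
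4. Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. Roy. Statist. Soc. Ser. B* **57**.
5. Benjamini, Y. and Yekutieli, D. (2005). False discovery rate–adjusted multiple confidence intervals for selected parameters. *J. Amer. Statist. Assoc.* **100**.
6. Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities.* Oxford University Press.
7. Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* **39**.
8. Gelman, A. and Tuerlinckx, F. (2000). Type S error rates for classical and Bayesian single and multiple comparison procedures. *Comput. Statist.* **15**.
9. Greenshtein, E. and Ritov, Y. (2009). Asymptotic efficiency of simple decisions for the compound decision problem. arXiv:0802.1319.
10. Ignatiadis, N. and Wager, S. (2022). Confidence intervals for nonparametric empirical Bayes analysis. *J. Amer. Statist. Assoc.* **117**.
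11. Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. *Ann. Statist.* **37**.
12. Leung, D. and Tran, N. (2022). Adaptive procedures for directional false discovery rate control. arXiv:2201.05828.
13. Liang, Y. and Han, Y. (2025). Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584.
14. Nie, Y. and Wu, Y. (2023). Large-scale multiple testing: fundamental limits of false discovery rate control and compound oracle. arXiv:2302.06809.
15. Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. Preprint.
16. Robbins, H. (1951). Asymptotically subminimax solutions of compound statistical decision problems. *Proc. Second Berkeley Symp. Math. Statist. Probab.*
17. Stephens, M. (2017). False discovery rates: a new deal. *Biostatistics* **18**.
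18. Storey, J. D., Taylor, J. E. and Siegmund, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach. *J. Roy. Statist. Soc. Ser. B* **66**.
19. Tukey, J. W. (1991). The philosophy of multiple comparisons. *Statist. Sci.* **6**.
20. van Zwet, E., Schwab, S. and Senn, S. (2021). The statistical properties of RCTs and a proposal for shrinkage. *Stat. Med.* **40**.
21. Weinstein, A. (2021). On the minimum attainable risk in permutation invariant problems. arXiv:2110.06250.
22. Yu, C. and Hoff, P. D. (2018). Adaptive sign error control. arXiv:1801.00152.
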